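\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Av}{\mathbb A}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\ent}{ent}

\begin{document}

\title[Entropy of generic points along arbitrary F{\o}lner sequences]{Bowen entropy of sets of generic points along arbitrary F{\o}lner sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

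\begin{abstract}
Let $\{F_n\}$ be a F{\o}lner sequence in a countably infinite amenable group $G$. We prove that Bowen's formula for the set of generic points,
$$h^B_{top}(G_\mu,\{F_n\})=h_\mu(X,G),$$
holds for all compact metric $G$-systems and all ergodic measures if and only if the pointwise ergodic theorem for bounded functions holds along $\{F_n\}$. Zheng and Chen obtained the formula for tempered sequences with $|F_n|/\log n\to\infty$. For an arbitrary F{\o}lner sequence, with sweeping constant $\sigma\in[0,1]$, we show that
$$(1-\sigma)h_\mu(X,G)\le h^B_{top}(G_\mu,\{F_n\})\le h_\mu(X,G)$$
whenever $\mu$ is ergodic and $\mu(G_\mu)>0$. For every sequence the lower bound is attained by strictly ergodic subshifts of any prescribed finite positive entropy.
\end{abstract}

\maketitle

\section{Introduction}

Bowen's 1973 paper \cite{B} assigns an entropy to every subset of a dynamical system, by a covering construction modelled on Hausdorff dimension. For a continuous map of a compact metric space, three theorems of that paper tie this {\it Bowen topological entropy} to the classical entropies:
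\begin{enumerate}
\item[(A).] On the whole space it agrees with topological entropy.
\item[(B).] On a set of full measure for an invariant measure $\mu$, it is at least the entropy of $\mu$.
\item[(C).] On the set of generic points of an ergodic measure $\mu$, it equals the entropy of $\mu$.
\end{enumerate}
For a group action the definition involves a choice of averaging sets. We determine which choices preserve these theorems.

In what follows $G$ is a countably infinite discrete amenable group with unit $e$, and $\{F_n\}$ is a {\it F{\o}lner sequence}: the sets $F_n\subset G$ are finite and non-empty, and $|gF_n\triangle F_n|/|F_n|\to0$ for each $g\in G$. A {\it system} $(X,G)$ is a continuous action on a compact metric space $(X,d)$. Its invariant and its ergodic Borel probability measures form the sets $M(X,G)$ and $E(X,G)$. We write
$$\Av_Ff(x)=\frac1{|F|}\sum_{g\in F}f(gx),$$
and the set of {\it generic points} of $\mu\in M(X,G)$ is
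$$G_\mu=\Big\{x\in X:\ \lim_{n\to\infty}\Av_{F_n}f(x)=\int f\,d\mu\ \text{ for all }f\in C(X)\Big\}.$$
The entropies $h_{top}(X,G)$, $h^B_{top}(Y,\{F_n\})$ and $h_\mu(X,G)$ are recalled in Section 2.

Two restrictions on the F{\o}lner sequence are customary in this subject. One is that it be {\it tempered}, meaning that $|\bigcup_{k<n}F_k^{-1}F_n|/|F_n|$ is bounded. The other is the growth condition
\begin{equation}\label{growth}
\lim_{n\to\infty}\frac{|F_n|}{\log n}=\infty.
\end{equation}
Both come from Lindenstrauss's Shannon--McMillan--Breiman theorem \cite{L}. Assuming both, Zheng and Chen extended (A) in \cite{ZC1}, and (B) and (C) in \cite{ZC2}.

\begin{theorem}[Theorem 1.3 of \cite{ZC2}]\label{th-old}
If $\{F_n\}$ is tempered and satisfies \eqref{growth}, then $h^B_{top}(G_\mu,\{F_n\})=h_\mu(X,G)$ for every system $(X,G)$ and every $\mu\in E(X,G)$.
\end{theorem}

Later, Dou and Zhang \cite{DZ} proved (A) for tempered sequences by a topological argument. Dou, Zheng and Zhou \cite{DZZ} obtained a version of (C) for packing entropy, and Ren, Tian and Zhou \cite{RTZ} treated saturated sets in systems with a specification property. Temperedness and \eqref{growth} are again assumed in the recent formulas of He and Zhang \cite{HZ} for the Bowen entropy of stable sets and of fibres. They ask whether the formula for stable sets holds along every F{\o}lner sequence.

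Here we impose no condition on $\{F_n\}$. The behaviour of Bowen entropy turns out to be governed by one number, taken from the theory of sweeping out (see \cite{ABJ,BJR}). The {\it sweeping constant} $\sigma=\sigma(\{F_n\})$ is the supremum of those $\delta\in[0,1]$ with the following property: for each $\varepsilon>0$ there are a measure preserving action of $G$ on a standard probability space $(\Omega,m)$ and a measurable set $E$ with
\begin{equation}\label{sweep}
m(E)<\varepsilon\qquad\text{and}\qquad\limsup_{n\to\infty}\Av_{F_n}\chi_E\ge\delta\quad m\text{-a.e.}
\end{equation}
With the convention $0\cdot\infty=0$, our results are as follows.

\begin{theorem}\label{th-bounds}
Let $\{F_n\}$ be any F{\o}lner sequence, $(X,G)$ a system and $\mu\in M(X,G)$.
\begin{enumerate}
\item Let $Y\subset X$. If $\mu(Y)=1$, or if $\mu$ is ergodic and $Y$ has positive outer measure, then $h^B_{top}(Y,\{F_n\})\ge(1-\sigma)h_\mu(X,G)$.
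\item $h^B_{top}(G_\mu,\{F_n\})\le h_\mu(X,G)$.
\item $(1-\sigma)h_{top}(X,G)\le h^B_{top}(X,\{F_n\})\le h_{top}(X,G)$.
\end{enumerate}
In particular, if $\mu$ is ergodic and $\mu(G_\mu)>0$, then
$$(1-\sigma)h_\mu(X,G)\le h^B_{top}(G_\mu,\{F_n\})\le h_\mu(X,G).$$
\end{theorem}

The factor $1-\sigma$ is optimal for each individual sequence, even among systems in which all points are generic.

\begin{theorem}\label{th-sharp}
Let $\{F_n\}$ be any F{\o}lner sequence.
\begin{enumerate}
\item For each $0<h<\infty$ there is a minimal, uniquely ergodic subshift $(X,G)$ whose invariant measure $\mu$ satisfies $G_\mu=X$,
$$h_\mu(X,G)=h_{top}(X,G)=h\quad\text{and}\quad h^B_{top}(G_\mu,\{F_n\})=(1-\sigma)h.$$
\item If $\sigma>0$, then some subshift carries an ergodic measure $\mu$ of positive entropy with $G_\mu=\emptyset$.
\end{enumerate}
\end{theorem}

Together these give the exact range of validity of Bowen's three theorems.

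\begin{theorem}\label{th-main}
For a F{\o}lner sequence $\{F_n\}$ the following are equivalent.
\begin{enumerate}
\item $h^B_{top}(X,\{F_n\})=h_{top}(X,G)$ for every system $(X,G)$.
\item $h^B_{top}(Y,\{F_n\})\ge h_\mu(X,G)$ for every system, every $\mu\in M(X,G)$ and every $Y$ with $\mu(Y)=1$.
\item $h^B_{top}(G_\mu,\{F_n\})=h_\mu(X,G)$ for every system and every $\mu\in E(X,G)$.
\item $G_\mu\ne\emptyset$ for every system and every $\mu\in E(X,G)$.
\item In every probability preserving action of $G$, the averages $\Av_{F_n}f$ converge a.e. for every bounded measurable $f$.
\item $\sigma(\{F_n\})=0$.
\end{enumerate}
\end{theorem}

Every tempered sequence satisfies (5), by \cite[Theorem 1.2]{L}. So \eqref{growth} can be deleted from Theorem \ref{th-old}. Temperedness can be weakened to (5), which is a strictly weaker condition (Example \ref{ex-rect}), and no further. In every $G$, each value $\sigma\in[0,1]$ occurs for a sequence satisfying \eqref{growth} (Example \ref{ex-all}). Theorem \ref{th-sharp} also answers the question of He and Zhang in the negative (Remark \ref{rem-HZ}).

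The lower bound in \cite{ZC2} rests on a Brin--Katok formula. We use instead an inequality valid for all finite subsets of $G$ (Theorem \ref{th-exp}). It combines Kieffer's random past \cite{Ki} (see also \cite{AMR}) with the likelihood ratio idea of Algoet and Cover \cite{AC}. The upper bound is the argument of Pfister and Sullivan \cite{PS}, as adapted in \cite{ZC2}, run along a subsequence. For Theorem \ref{th-sharp} we first show that subexponentially many of the sets $F_n$ suffice for sweeping out. We then use this in a block construction in the tradition of Hahn--Katznelson \cite{HK} and Grillenberger \cite{Gr}.

\section{Preliminaries}

The standard facts in this section can be found in \cite{KL,OW}. For finite $L,F\subset G$ put
$$\partial_LF=\{g\in F:\ Lg\not\subset F\}.$$
We have $|F_n|\to\infty$, and for fixed $L$ both $|\partial_LF_n|$ and $|LF_n\setminus F_n|$ are $o(|F_n|)$. For a cover or partition $\mathcal U$ of $X$ we write $\mathcal U^F=\bigvee_{g\in F}g^{-1}\mathcal U$.

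\subsection{Topological entropy}
If $N(\mathcal U)$ is the least size of a subcover of an open cover $\mathcal U$, then
$$h_{top}(X,G)=\sup_{\mathcal U}\lim_{n\to\infty}\frac1{|F_n|}\log N(\mathcal U^{F_n}).$$
The limits are the same for all F{\o}lner sequences.

For a finite alphabet $\Lambda$, the group acts on $\Lambda^G$ by $(gy)_u=y_{ug}$. A {\it subshift} is a non-empty closed invariant subset of $\Lambda^G$. A {\it cylinder over} a finite set $F$ is a set of the form $\{y:y|_F=c\}$. The entropy of a subshift is the exponential growth rate of the number of cylinders over $F_n$ which meet it.

\subsection{Bowen topological entropy}
Let
$$B_F(x,\varepsilon)=\{y\in X:\ d(gx,gy)<\varepsilon\text{ for all }g\in F\}.$$
Following \cite{ZC1}, for $Y\subset X$ and $s\ge0$ put
$$\cM(Y,N,\varepsilon,s)=\inf\Big\{\sum_ie^{-s|F_{n_i}|}:\ Y\subset\bigcup_iB_{F_{n_i}}(x_i,\varepsilon),\ x_i\in X,\ n_i\ge N\Big\},$$
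where the covers are at most countable. Let $\cM(Y,s)$ be the supremum of these numbers over $N\in\N$ and $\varepsilon>0$. Then
$$h^B_{top}(Y,\{F_n\})=\inf\{s\ge0:\ \cM(Y,s)=0\}.$$
This quantity is at most $s$ if $\cM(Y,s)<\infty$, and at least $s$ if $\cM(Y,s)>0$. It is monotone in $Y$, and its value on a countable union is the supremum of its values on the pieces.

\begin{lemma}\label{lem-cyl}
Let $X\subset\Lambda^G$ be a subshift and $s\ge0$. Suppose that for all $N$ and $\eta>0$ one can cover $X$ by finitely many cylinders over sets $F_{n_i}$, $n_i\ge N$, with $\sum_ie^{-(s+\eta)|F_{n_i}|}\le2$. Then $h^B_{top}(X,\{F_n\})\le s$.
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, take a finite $L\ni e$ such that points which agree on $L$ are less than $\varepsilon$ apart. The part of $X$ in a cylinder over $F_n$ is covered by at most $(\#\Lambda)^{|LF_n\setminus F_n|}$ balls $B_{F_n}(x,\varepsilon)$. For large $n$ this number is at most $e^{\eta|F_n|}$. Hence $\cM(X,s+2\eta)\le2$ for every $\eta>0$.
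\end{proof}

\subsection{Measure-theoretic entropy}
For $\mu\in M(X,G)$ and a finite Borel partition $\cP$, let $h_\mu(G,\cP)=\lim_nH_\mu(\cP^{F_n})/|F_n|$, and let $h_\mu(X,G)$ be the supremum over $\cP$. There are partitions of arbitrarily small diameter whose atoms have $\mu$-null boundaries, and the supremum may be restricted to these.

The entropy of $\mu$ is the average of the entropies of its ergodic components. The variational principle states that $h_{top}(X,G)=\sup_{\mu\in E(X,G)}h_\mu(X,G)$. On $M(\Lambda^G,G)$ entropy is upper semicontinuous, so for a decreasing sequence of subshifts
\begin{equation}\label{usc}
h_{top}\Big(\bigcap_kX_k,G\Big)=\lim_{k\to\infty}h_{top}(X_k,G).
\end{equation}
If $M(X,G)=\{\mu\}$, then the averages of a continuous function converge uniformly to its integral along every F{\o}lner sequence. In particular $G_\mu=X$.

\subsection{The sweeping constant}
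A random subset $A$ of $G$ is {\it stationary} if $Ag$ has the same law as $A$ for all $g$. Its {\it density} is $\Prob(e\in A)$. The laws of such sets are the invariant measures on $\{0,1\}^G$. Taking $A=\{g:g\omega\in E\}$, we see that \eqref{sweep} amounts to the existence of a stationary random set of density less than $\varepsilon$ with $\limsup_n|A\cap F_n|/|F_n|\ge\delta$ almost surely.

\begin{lemma}\label{lem-liminf}
Let $G$ act on a probability space $(\Omega,m)$ preserving $m$. Let $f\ge0$ be bounded and measurable, and let $f^*$ be its conditional expectation on the invariant sets. Then
$$\liminf_{n\to\infty}\Av_{F_n}f\ge(1-\sigma)f^*\quad\text{a.e.}$$
\end{lemma}

\begin{proof}
We may assume that $\sigma<1$. Fix $\delta\in(\sigma,1)$ and $\tau>0$. There is $\varepsilon>0$ such that
\begin{equation}\label{cont}
m(E)<\varepsilon\quad\Longrightarrow\quad m\{\limsup_n\Av_{F_n}\chi_E\ge\delta\}<\tau .
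\end{equation}
Indeed, suppose not. For any $\varepsilon>0$ choose sets $E_j$, $j\ge1$, with $m(E_j)<2^{-j}\varepsilon$ for which the conclusion fails. If $\omega_1,\omega_2,\dots$ are independent with law $m$, then $A=\bigcup_j\{g:g\omega_j\in E_j\}$ is stationary and has density less than $\varepsilon$. By independence, $\limsup_n|A\cap F_n|/|F_n|\ge\delta$ almost surely. This contradicts $\delta>\sigma$.

By the mean ergodic theorem there is $k$ such that $E=\{\Av_{F_k}f<f^*-\tau\}$ has measure less than $\varepsilon$. Note that $\Av_{F_k}f\ge f^*(1-\chi_E)-\tau$. Also
$$\Av_{F_n}(\Av_{F_k}f)-\Av_{F_n}f=\frac1{|F_k|}\sum_{u\in F_k}(\Av_{uF_n}f-\Av_{F_n}f)$$
tends uniformly to $0$ as $n\to\infty$. Since $f^*$ is invariant, \eqref{cont} gives $\liminf_n\Av_{F_n}f\ge(1-\delta)f^*-\tau$ outside a set of measure less than $\tau$. Let $\tau\to0$ and then $\delta\to\sigma$.
\end{proof}

\begin{corollary}\label{cor-pet}
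Conditions (5) and (6) of Theorem \ref{th-main} are equivalent. When they hold, $\mu(G_\mu)=1$ for every ergodic $\mu$.
\end{corollary}

\begin{proof}
If $\sigma=0$, Lemma \ref{lem-liminf} applied to $\|f\|_\infty\pm f$ shows that $\Av_{F_n}f\to f^*$ a.e. for bounded real $f$. As $C(X)$ is separable, this also gives the last assertion. Conversely, if (5) holds, then integrating the limit in \eqref{sweep} gives $\delta\le m(E)<\varepsilon$. So $\sigma=0$.
\end{proof}

\section{An exponential inequality for Bowen balls}

This section proves the estimate behind our lower bound. No F{\o}lner sequence appears in it.

\begin{theorem}\label{th-exp}
Let $(X,G)$ be a system, $\mu\in M(X,G)$ and $a<h_\mu(X,G)$. There are $\varepsilon>0$ and a bounded Borel function $\phi\ge0$ with $\int\phi\,d\mu>a$ such that
$$\int_{B_F(z,\varepsilon)}\exp\Big(\sum_{g\in F}\phi(gx)\Big)\,d\mu(x)\le1$$
for every $z\in X$ and every finite $F\subset G$.
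\end{theorem}

We start with the corresponding statement for partitions.

\begin{lemma}\label{lem-J}
For each finite Borel partition $\cP$ there is a Borel function $J\ge0$ with $\int J\,d\mu\ge h_\mu(G,\cP)$ such that
$$\int_C\exp\Big(\sum_{g\in F}J(gx)\Big)\,d\mu(x)\le1$$
for every finite $F\subset G$ and every $C\in\cP^F$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the product of Lebesgue measures on $[0,1]^G$. We work on $X\times[0,1]^G$ with the measure $\Prob=\mu\times\lambda$ and the diagonal action, where $(g\omega)_u=\omega_{ug}$. Let $\xi_g$ be the atom of $\cP$ containing $gx$. For $K\subset G$, let $\cA_g^K$ be the $\sigma$-algebra generated by $\omega$ and by the events
$$\{\omega_u<\omega_g,\ \xi_u=P\},\qquad u\in K,\ P\in\cP .$$
Then $\cA_g^{Kg}=g^{-1}\cA_e^K$. Write $\cA_g=\cA_g^G$. Define $I=-\log\Prob(\xi_e=P\mid\cA_e)$ on the event $\{\xi_e=P\}$, and put
$$J(x)=\int I(x,\omega)\,d\lambda(\omega).$$

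The bound on $\int J\,d\mu$ is part of Kieffer's formula, and we recall the argument. Order $F_n$ by the values $\omega_g$, apply the chain rule, and integrate over $\omega$. This gives
$$H_\mu(\cP^{F_n})=\sum_{g\in F_n}H(\xi_g\mid\cA_g^{F_n}).$$
Fix a finite $K$. The terms with $g\notin\partial_KF_n$ are at most $H(\xi_e\mid\cA_e^K)$, and the others are at most $\log\#\cP$. Hence $h_\mu(G,\cP)\le H(\xi_e\mid\cA_e^K)$. As $K$ increases to $G$, the right side tends to $H(\xi_e\mid\cA_e)=\int J\,d\mu$.

Now let $C=\{x:\xi_g=P_g\text{ for all }g\in F\}$. For $g\in F$ put
$$M_g=\chi_{\{\xi_g=P_g\}}\exp(I\circ g)=\frac{\chi_{\{\xi_g=P_g\}}}{\Prob(\xi_g=P_g\mid\cA_g)},$$
with $0/0=0$. Then $\Ex(M_g\mid\cA_g)\le1$. Given an enumeration $g_1,\dots,g_r$ of $F$, let $O=\{\omega_{g_1}<\dots<\omega_{g_r}\}$. If $l<i$, then the intersection of $O$ with any event of $\cA_{g_l}$, or with any event $\{\xi_{g_l}=P\}$, belongs to $\cA_{g_i}$. Thus $\chi_OM_{g_1}\cdots M_{g_{i-1}}$ is $\cA_{g_i}$-measurable, and
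$$\Ex(\chi_OM_{g_1}\cdots M_{g_r})\le\Ex(\chi_OM_{g_1}\cdots M_{g_{r-1}})\le\dots\le\Prob(O).$$
Summing over all enumerations, we get
$$\int_C\int\exp\Big(\sum_{g\in F}I(gx,g\omega)\Big)\,d\lambda(\omega)\,d\mu(x)\le1.$$
Since $\int I(gx,g\omega)\,d\lambda(\omega)=J(gx)$, Jensen's inequality for the inner integral completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-exp}]
Choose $\cP$ with $\mu$-null boundaries and $h_\mu(G,\cP)>a$, and take $J$ from Lemma \ref{lem-J}. Let $V_\varepsilon$ be the closed set of points whose open $2\varepsilon$-ball lies in one atom of $\cP$. As $\varepsilon\to0$, these sets increase to a set of full measure. By monotone convergence, the function
$$\phi=\min\{J,1/\varepsilon\}\,\chi_{V_\varepsilon}$$
has integral greater than $a$ when $\varepsilon$ is small.

Let $B=B_F(z,\varepsilon)$ and $F'=\{g\in F:gB\cap V_\varepsilon\ne\emptyset\}$. For $g\in F$, any two points of $gB$ are less than $2\varepsilon$ apart. So $gB$ lies in one atom of $\cP$ when $g\in F'$, and hence $B$ lies in one atom of $\cP^{F'}$. For $x\in B$ we have
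$$\sum_{g\in F}\phi(gx)=\sum_{g\in F'}\phi(gx)\le\sum_{g\in F'}J(gx).$$
It remains to apply Lemma \ref{lem-J} to $F'$.
\end{proof}

\section{Proof of Theorem \ref{th-bounds}}

The lower bound follows from Theorem \ref{th-exp} by the mass distribution principle.

\begin{proof}[Proof of Theorem \ref{th-bounds} (1)]
We may assume that $\sigma<1$ and $h_\mu(X,G)>0$. First let $\mu$ be ergodic and let $Y$ have outer measure $\mu^*(Y)>0$. Fix $0<a<h_\mu(X,G)$, take $\varepsilon$ and $\phi$ from Theorem \ref{th-exp}, and put $s=(1-\sigma)a$. By Lemma \ref{lem-liminf}, the sets
$$X_N=\{x:\ \Av_{F_n}\phi(x)\ge s\text{ for all }n\ge N\}$$
have a union of full measure. Choose $N$ with $\mu^*(Y\cap X_N)>0$. Theorem \ref{th-exp} gives
$$\mu\big(B_{F_n}(z,\varepsilon)\cap X_N\big)\le e^{-s|F_n|}\qquad(z\in X,\ n\ge N).$$
Summing over any cover of $Y$, we obtain $\cM(Y,N,\varepsilon,s)\ge\mu^*(Y\cap X_N)>0$. Thus $h^B_{top}(Y,\{F_n\})\ge(1-\sigma)a$, and we let $a\to h_\mu(X,G)$.

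Now let $\mu$ be invariant and $\mu(Y)=1$. Then $Y$ contains a Borel set of full $\mu$-measure, which has full measure for almost every ergodic component. Apply the ergodic case to these components and integrate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-bounds} (2)]
Suppose that $h_\mu(X,G)<t<s<\infty$, and let $\varepsilon>0$. Choose a finite partition $\beta$ of diameter less than $\varepsilon$ with $\mu$-null boundaries, and a finite $K\subset G$ with $H_\mu(\beta^K)<t|K|$. The map $m\mapsto H_m(\beta^K)$ on Borel probability measures is continuous at $\mu$. So $H_m(\beta^K)<t|K|$ for all $m$ in some convex neighbourhood $V$ of $\mu$. Put
$$Y_n=\Big\{x:\ \frac1{|F_n|}\sum_{g\in F_n}\delta_{gx}\in V\Big\},$$
and let $r_n$ be the number of atoms of $\beta^{F_n}$ which meet $Y_n$.

If $r_n>0$, choose a point of $Y_n$ in each of these atoms, and let $m_n$ be the uniform measure on the chosen points. By convexity, $\bar m_n=|F_n|^{-1}\sum_{g\in F_n}m_n\circ g^{-1}$ lies in $V$. Each element of $F_n\setminus\partial_{K^{-1}}F_n$ belongs to $Kg$ for exactly $|K|$ elements $g\in F_n$. Shearer's inequality and the concavity of entropy give
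\begin{align*}
\log r_n=H_{m_n}(\beta^{F_n})&\le\frac1{|K|}\sum_{g\in F_n}H_{m_n\circ g^{-1}}(\beta^K)+|\partial_{K^{-1}}F_n|\log\#\beta\\
&\le\frac{|F_n|}{|K|}H_{\bar m_n}(\beta^K)+o(|F_n|)\le t|F_n|+o(|F_n|).
\end{align*}
Hence $r_ne^{-s|F_n|}\to0$. Choose $n_1<n_2<\cdots$ with $r_{n_j}e^{-s|F_{n_j}|}\le2^{-j}$.

A generic point lies in $Y_n$ for all large $n$, so $G_\mu\subset\bigcup_{j>k}Y_{n_j}$ for every $k$. Each $Y_n$ is covered by $r_n$ balls $B_{F_n}(x,\varepsilon)$. Therefore $\cM(G_\mu,N,\varepsilon,s)\le2^{-k}$ for all $k\ge N$. It follows that $\cM(G_\mu,s)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-bounds} (3)]
The first inequality follows from (1) and the variational principle. For the second, let $\mathcal U$ be an open cover of diameter less than $\varepsilon$. Then $\cM(X,N,\varepsilon,s)\le N(\mathcal U^{F_n})e^{-s|F_n|}$ for all $n\ge N$. The right side tends to $0$ if $s>h_{top}(X,G)$.
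\end{proof}

\section{Proof of Theorem \ref{th-sharp}}

The idea is to prescribe the symbols of a configuration on a set of small density which nevertheless fills a proportion close to $\sigma$ of some $F_n$. This costs little entropy, but it makes the configuration cheap to describe on that $F_n$. The index $n$ varies with the configuration and has to be paid for as well. So we begin by limiting the number of indices in use.

\subsection{Sweeping out with few F{\o}lner sets}
A {\it $p$-random set} is a random subset of $G$ which contains each element independently with probability $p$. The next lemma uses the disjoint events argument familiar from set-pair inequalities of Bollob\'as type.

\begin{lemma}\label{lem-thin}
Let $p,\tau\in(0,1)$, let $W$ be a $p$-random set, and let $\mathcal D$ be a finite family of subsets of $G$, each of size at most $r$. There is $\mathcal D'\subset\mathcal D$ with $\#\mathcal D'\le\tau^{-1}p^{-r}$ such that, for every $D\in\mathcal D$,
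$$\Prob(D\cup W\text{ contains a member of }\mathcal D')\ge1-\tau.$$
\end{lemma}

\begin{proof}
Choose $D^1,D^2,\dots$ in $\mathcal D$ for as long as possible, subject to
$$\Prob(D^j\cup W\text{ contains no }D^i\text{ with }i<j)>\tau.$$
No set is chosen twice, so the process stops. The family $\mathcal D'$ of chosen sets then satisfies the required probability bound. The events
$$\{D^j\subset W,\text{ and }D^i\not\subset W\text{ for all }i<j\}$$
are pairwise disjoint. Conditionally on $D^j\subset W$, the set $W$ has the law of $D^j\cup W$. So each of these events has probability at least $p^r\tau$, which bounds their number.
\end{proof}

\begin{proposition}\label{prop-few}
Let $\delta<\sigma$, $0<\varepsilon<1$ and $N\in\N$. There are a finite set $\cN$ of integers $n\ge N$ and a stationary random set $A$ of density less than $\varepsilon$ such that
$$\sum_{n\in\cN}e^{-\varepsilon|F_n|}\le2\qquad\text{and}\qquad\max_{n\in\cN}\frac{|A\cap F_n|}{|F_n|}\ge\delta\quad\text{almost surely.}$$
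\end{proposition}

\begin{proof}
If $\delta\le0$, take $\cN=\{N\}$ and $A=\emptyset$. Otherwise fix $\delta'\in(\delta,\sigma)$ and a stationary random set $A_0$ of density less than $\varepsilon/3$ with $\limsup_n|A_0\cap F_n|/|F_n|>\delta'$ almost surely. Put
$$\tau=\frac{\varepsilon}{6|F_N|},\qquad p=\frac{\varepsilon}{3M^2},$$
where the integer $M$ is so large that $p^{-2/M}\le e^{\varepsilon/2}$.

We first group the elements of $G$ into cells. Take $H\ni e$ with $|H|=M$ and put $K=H^{-1}H$. Let $V\subset G$ be maximal such that the sets $Hv$, $v\in V$, are pairwise disjoint. Then $KV=G$, so there is a partition $\{P_v\}_{v\in V}$ of $G$ with $Hv\subset P_v\subset Kv$. Let
$$D_n=\{v\in V:P_v\cap F_n\ne\emptyset\},\qquad F_n^+=\bigcup_{v\in D_n}P_v.$$
Then $F_n\subset F_n^+\subset K^2F_n$. Choose $\ell_0$ with $\sum_{\ell\ge\ell_0}e^{-\varepsilon\ell/2}\le\tau$. Choose $N'\ge N$ such that for $n\ge N'$
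$$|F_n|\ge\ell_0\qquad\text{and}\qquad|F_n^+\setminus F_n|\le(\delta'-\delta)|F_n|.$$
For these $n$ we have $|D_n|\le2|F_n|/M$. Finally choose $N''$ such that, with probability at least $1-\tau$,
\begin{equation}\label{hit}
|A_0\cap F_n|\ge\delta'|F_n|\quad\text{for some }n\in[N',N''].
\end{equation}

Let $W$ be a $p$-random set independent of $A_0$. For each $\ell$, apply Lemma \ref{lem-thin} to the family $\{D_n:N'\le n\le N'',\ |F_n|=\ell\}$. For each selected set keep one such index $n$, and call the set of these indices $\cN_\ell$. Then $\#\cN_\ell\le\tau^{-1}p^{-2\ell/M}\le\tau^{-1}e^{\varepsilon\ell/2}$. The finite set $\cN=\{N\}\cup\bigcup_\ell\cN_\ell$ therefore satisfies
$$\sum_{n\in\cN}e^{-\varepsilon|F_n|}\le1+\tau^{-1}\sum_{\ell\ge\ell_0}e^{-\varepsilon\ell/2}\le2.$$

The set $A_1=A_0\cup KW$ is stationary and has density less than $2\varepsilon/3$. Condition on a value of $A_0$ satisfying \eqref{hit}, fix a corresponding $n$, and put $\ell=|F_n|$. With probability at least $1-\tau$ there is $n'\in\cN_\ell$ with $D_{n'}\subset D_n\cup W$. In that case $F_{n'}\subset F_n^+\cup KW$, and so
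$$|F_{n'}\setminus A_1|\le|F_n^+\setminus A_0|\le(\delta'-\delta)\ell+(1-\delta')\ell=(1-\delta)|F_{n'}|.$$
It follows that the stationary set
$$R=\{g\in G:\ |A_1\cap F_ng|<\delta|F_n|\text{ for all }n\in\cN\}$$
has density at most $2\tau$. Put $A=A_1\cup F_NR$. This set is stationary, with density less than $2\varepsilon/3+2\tau|F_N|=\varepsilon$. If $e\notin R$, then $A_1$ already satisfies the required inequality. If $e\in R$, then $F_N\subset A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-sharp} (2)]
Fix $0<\delta<\sigma$. For $k\ge1$, Proposition \ref{prop-few} with $N=k$ and $\varepsilon=2^{-k}\delta$ gives $\cN_k$ and $A_k$. Take the sets $A_k$ independent. Their union is stationary, has density less than $\delta$, and belongs almost surely to the subshift
$$\Sigma=\Big\{B\subset G:\ \max_{n\in\cN_k}\frac{|B\cap F_ng|}{|F_n|}\ge\delta\text{ for all }k\ge1,\ g\in G\Big\}$$
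of $\{0,1\}^G$. So some $m\in E(\Sigma,G)$ gives measure less than $\delta$ to the clopen set $C=\{B:e\in B\}$. But $\limsup_n\Av_{F_n}\chi_C\ge\delta$ everywhere on $\Sigma$. Hence $m$ has no generic point in $\Sigma$.

Let $\mu$ be the product of $m$ with the uniform Bernoulli measure, on the subshift $\Sigma\times\{0,1\}^G$. It is ergodic, since Bernoulli actions are weakly mixing. Its entropy is at least $\log2$, and it has no generic point.
\end{proof}

\subsection{Tilings over a system of entropy zero}
We use three known results.
\begin{itemize}
\item $G$ has a free action of topological entropy zero on a zero-dimensional compact metric space (Downarowicz, Huczek and Zhang \cite{DHZ}).
\item Every ergodic measure of a free zero-dimensional system is isomorphic to the invariant measure of a uniquely ergodic, free, zero-dimensional system (Frej and Huczek \cite{FH}; see also \cite{W}).
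\item Given a free action of $G$ on a standard probability space which preserves the measure, a finite $L\subset G$ and $\varepsilon>0$, there are finitely many measurable sets $V_i$ and finite sets $R_i\subset G$ as follows. One has $|uR_i\triangle R_i|<\varepsilon|R_i|$ for $u\in L$, and the levels $gV_i$, $g\in R_i$, are all pairwise disjoint and have total measure greater than $1-\varepsilon$ (Ornstein and Weiss \cite{OW}; see \cite{CJK} for a stronger form).
\end{itemize}
By the first two results and the variational principle, we can fix a free, zero-dimensional, uniquely ergodic system $(Z,G)$ with $h_{top}(Z,G)=0$. Let $\nu$ be its invariant measure.

A {\it tiling} will mean a locally constant map $S$ from $Z$ to the finite, possibly empty, subsets of $G$ such that, for each $z$, the {\it tiles} $S(gz)g$, $g\in G$, are pairwise disjoint and cover $G$. The constant map $S\equiv\{e\}$ is an example. For each $z$ there is exactly one $g$ with $g\in S(g^{-1}z)$. Hence, if $m$ is an invariant measure on a product system $Z\times X$ and $f\in L^1(m)$, then
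\begin{equation}\label{transport}
\int\sum_{g\in S(z)}f(gz,gx)\,dm(z,x)=\int f\,dm.
\end{equation}
In particular $\int|S|\,d\nu=1$.

\begin{lemma}\label{lem-tile}
For each tiling $S$ there are tilings $T_j$ such that the maps
$$S_j(z)=\bigcup_{g\in T_j(z)}S(gz)g$$
are tilings with the following properties as $j\to\infty$:
\begin{enumerate}
\item $\int|\partial_LS_j|\,d\nu\to0$ for every finite $L\subset G$;
\item $\int\log(1+|S_j|)\,d\nu\to0$;
\item $\sum_{g\in T_j(z)}f(gz)-|S_j(z)|\int f\,d\nu\to0$ in $L^1(\nu)$ for every $f\in C(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the Ornstein--Weiss lemma quoted above to $(Z,\nu)$. Replacing $(R_i,V_i)$ by $(R_ig^{-1},gV_i)$ for some $g\in R_i$, we may assume that $e\in R_i$. Shrink each $V_i$ to a compact set of almost the same measure. Then enlarge it to a clopen neighbourhood so small that the levels remain disjoint. Put $T=R_i$ on $V_i$, $T=\emptyset$ on the other levels, and $T=\{e\}$ outside all levels. This is a tiling with $\int|uT\triangle T|\,d\nu<3\varepsilon$ for $u\in L$. Letting $L$ increase to $G$ and $\varepsilon\to0$, we obtain tilings $T_j$ with
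\begin{equation}\label{folner}
\int|uT_j\triangle T_j|\,d\nu\to0\qquad\text{for all }u\in G.
\end{equation}
Since $S_j(gz)g=\bigcup_{v\in T_j(gz)g}S(vz)v$, each $S_j$ is a tiling.

(1) Let $K$ be the finite set $\bigcup_zS(z)$. For fixed $z$, every element of $G$ is uniquely of the form $kg$ with $k\in S(gz)$, and it lies in $S_j(z)$ exactly when $g\in T_j(z)$. Thus $S_j\triangle T_j\subset\bigcup_{k\in K}(kT_j\triangle T_j)$. So \eqref{folner} holds for $S_j$ too. Now use $|\partial_LF|\le\sum_{u\in L}|uF\setminus F|$.

(2) Let $M\ge1$ and $|L|>M$. If $|F|\le M$, then $\partial_LF=F$. Hence every finite $F$ satisfies
$$\log(1+|F|)\le|\partial_LF|+\frac{\log(1+M)}M|F|.$$
Put $F=S_j(z)$, integrate, and let $j\to\infty$ and then $M\to\infty$.

(3) The expression equals $\sum_{g\in T_j(z)}f_0(gz)$, where $f_0=f-|S|\int f\,d\nu$ has integral zero. By \eqref{transport}, the operators $\psi\mapsto\sum_{g\in T_j(z)}\psi(gz)$ are contractions of $L^1(\nu)$. By \eqref{folner} they tend to $0$ on each function $\psi\circ u-\psi$ with $\psi$ bounded and $u\in G$. Since $\nu$ is ergodic, these functions span a dense subspace of the functions of integral zero.
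\end{proof}

Tilings allow us to transfer Proposition \ref{prop-few} to $Z$.

\begin{lemma}\label{lem-clopen}
Let $\delta<\sigma$, $0<\varepsilon<1$ and $N\in\N$. There are a finite set $\cN$ of integers $n\ge N$ and a clopen set $E\subset Z$ with $\nu(E)<\varepsilon$ such that
$$\sum_{n\in\cN}e^{-\varepsilon|F_n|}\le2\qquad\text{and}\qquad\max_{n\in\cN}\Av_{F_n}\chi_E(z)\ge\delta\quad\text{for every }z\in Z.$$
\end{lemma}

\begin{proof}
Take $\cN$ and $A$ from Proposition \ref{prop-few}, and let $\rho<\varepsilon$ be the density of $A$. Call $B\subset G$ {\it good} if for each $g\in G$ there is $n\in\cN$ with $|B\cap F_ng|\ge\delta|F_n|$. By stationarity, $A$ is almost surely good. So for each finite $F$ we can choose a good set $B_F$ with $|B_F\cap F|\le\rho|F|$. Put
$$K=\bigcup_{n\in\cN}F_n,\qquad L=KK^{-1},\qquad E_F=(B_F\cap F)\cup\partial_LF.$$
Lemma \ref{lem-tile} provides a tiling $T$ with $\int|\partial_LT|\,d\nu<\varepsilon-\rho$. The set
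$$E=\{uz:\ z\in Z,\ u\in E_{T(z)}\}$$
is clopen, and $\nu(E)\le\int|E_{T(z)}|\,d\nu(z)<\varepsilon$.

Fix $z$. The set $\{u:uz\in E\}$ contains $E_{T(gz)}g$ for all $g$. If $K$ lies in a single tile $T(gz)g$, the required inequality holds because $B_{T(gz)}$ is good. Suppose that $K$ lies in no single tile. If $u\in K$ belongs to $T(gz)g$, then $Lu\supset K$ shows that $ug^{-1}\in\partial_LT(gz)$. Hence $Kz\subset E$, and $\Av_{F_n}\chi_E(z)=1$ for all $n\in\cN$.
\end{proof}

\subsection{Construction of the subshift}
Fix $0<h<\infty$ and an alphabet $\Lambda$ with $\log\#\Lambda>h$. A {\it scheme} $\cB$ consists of a tiling $S$ and a locally constant choice of non-empty sets of blocks $\cB(z)\subset\Lambda^{S(z)}$. When $S(z)=\emptyset$, the only block is the empty one. Put
$$\widehat X(\cB)=\{(z,y)\in Z\times\Lambda^G:\ (gy)|_{S(gz)}\in\cB(gz)\text{ for all }g\in G\}.$$
So $y$ is obtained by filling each tile of $z$ with an allowed block, with no constraint between different tiles. The set $\widehat X(\cB)$ is closed and invariant, and its projection $X(\cB)$ to $\Lambda^G$ is a subshift. Define
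$$\ent(\cB)=\int\log\#\cB(z)\,d\nu(z).$$
Let $K$ be a finite set containing all $S(z)$. For every $z$, the subshift $X(\cB)$ meets at least $\prod_{g\in F_n\setminus\partial_KF_n}\#\cB(gz)$ cylinders over $F_n$. Taking logarithms and integrating over $z$, we find
\begin{equation}\label{entlow}
h_{top}(X(\cB),G)\ge\ent(\cB).
\end{equation}

\begin{lemma}\label{lem-step}
Let $\cB$ be a scheme with $\ent(\cB)>h$. Let $C$ be a cylinder, $\eta>0$ and $N\in\N$. There is a scheme $\cB'$ with $\ent(\cB')>h$ and $X(\cB')\subset X(\cB)$ such that:
\begin{enumerate}
\item $|m(C)-m'(C)|\le\eta$ for all $m,m'\in M(X(\cB'),G)$;
\item $h_{top}(X(\cB'),G)\le h+\eta$;
\item $X(\cB')$ is covered by finitely many cylinders over sets $F_{n_i}$, $n_i\ge N$, with $\sum_i\exp\big(-((1-\sigma)h+\eta)|F_{n_i}|\big)\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\gamma\in(0,1)$ so small that
\begin{equation}\label{gamma}
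3\gamma+(h+\gamma)(\theta+2\gamma)\le\theta h+\eta\qquad\text{for all }\theta\in[0,1].
\end{equation}
Fix $t$ with $h<t<\min\{\ent(\cB),h+\gamma\}$.

{\bf Step 1: fixing the frequency of $C$.}
Apply Lemma \ref{lem-tile} to the tiling $S$ of $\cB$. Let $\cB_j(z)$ consist of the blocks $b\in\Lambda^{S_j(z)}$ such that $(b_{ug})_{u\in S(gz)}\in\cB(gz)$ for all $g\in T_j(z)$. Then $\widehat X(\cB_j)=\widehat X(\cB)$ and $\log\#\cB_j(z)=\sum_{g\in T_j(z)}\log\#\cB(gz)$. By Lemma \ref{lem-tile} (3), the functions
$$\Delta_j=\big|\log\#\cB_j-\ent(\cB)|S_j|\big|$$
tend to $0$ in $L^1(\nu)$.

Write $C=\{y:y|_L=c\}$. For $b\in\Lambda^F$, let $r(b)$ be the number of $g\in F\setminus\partial_LF$ with $b_{ug}=c_u$ for all $u\in L$. Among the subsets of $\cB_j(z)$ on which $r$ is constant and which have at most $e^{t|S_j(z)|}$ elements, choose a largest one, $\cB_j^*(z)$. Make the choice depend only on $(S_j(z),\cB_j(z))$, so that $\cB_j^*$ is a scheme. The function $r$ takes at most $1+|S_j(z)|$ values on $\cB_j(z)$, and $\lfloor x\rfloor\ge x/2$ for $x\ge1$. Hence
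$$\#\cB_j^*\ge\frac{\min\{\#\cB_j,\,e^{t|S_j|}\}}{1+|S_j|},$$
which is also true when $S_j(z)=\emptyset$. As $t<\ent(\cB)$, it follows that
$$t|S_j|-\Delta_j-\log(1+|S_j|)\le\log\#\cB_j^*\le t|S_j|.$$
Thus $\ent(\cB_j^*)\to t$. By Lemma \ref{lem-tile} (1) and (2), we can fix $j$ such that $S^*=S_j$ and $\cB^*=\cB_j^*$ satisfy
$$\ent(\cB^*)>h,\qquad\int|\partial_LS^*|\,d\nu<\eta,\qquad\nu\{S^*\ne\emptyset\}<\gamma.$$

Let $r^*(z)$ be the value of $r$ on $\cB^*(z)$. For $(z,y)\in\widehat X(\cB^*)$,
$$0\le\sum_{g\in S^*(z)}\chi_C(gy)-r^*(z)\le|\partial_LS^*(z)|.$$
Since $G$ is amenable, each $m\in M(X(\cB^*),G)$ lifts to an invariant measure on $\widehat X(\cB^*)$. The projection of the lift to $Z$ must be $\nu$. So \eqref{transport} gives $0\le m(C)-\int r^*d\nu<\eta$. This proves (1) for every subshift of $X(\cB^*)$.

{\bf Step 2: counting patterns.}
Let $K\ni e$ be a finite set containing all $S^*(z)$. Let $\mathcal Q$ be the clopen partition of $Z$ according to the value of $(S^*(z),\cB^*(z))$. Put $\widetilde F_n=K^{-1}F_n$. The tiles $S^*(gz)g$ with $g\in\widetilde F_n$ cover $F_n$ and are contained in $K\widetilde F_n$. Increasing $N$, we may assume that for all $n\ge N$ and all $z\in Z$
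\begin{equation}\label{large}
\begin{gathered}
|K\widetilde F_n|\le(1+\gamma)|F_n|,\qquad\#\mathcal Q^{\widetilde F_n}\le e^{\gamma|F_n|},\\
|\{g\in\widetilde F_n:S^*(gz)\ne\emptyset\}|\le\gamma|F_n|.
\end{gathered}
\end{equation}
The second bound uses $h_{top}(Z,G)=0$, and the third uses unique ergodicity.

For $(z,y)\in\widehat X(\cB^*)$, the pattern $y|_{F_n}$ is determined by the atom of $\mathcal Q^{\widetilde F_n}$ containing $z$ and by the blocks on the tiles with $g\in\widetilde F_n$. So there are at most $e^{\gamma|F_n|}e^{t(1+\gamma)|F_n|}$ such patterns. By \eqref{gamma} with $\theta=1$, every subshift of $X(\cB^*)$ satisfies (2).

{\bf Step 3: freezing tiles.}
Choose $0<\varepsilon\le\gamma$ with $\ent(\cB^*)-\varepsilon|K|^2\log\#\Lambda>h$. Take $E$ and $\cN$ from Lemma \ref{lem-clopen}, applied with $\delta=\sigma-\gamma$ and with these $\varepsilon$ and $N$. The set
$$U=\{z:\ uz\in E\text{ for some }u\in S^*(z)\}$$
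is clopen and has measure at most $|K|\varepsilon$. Select a block $b(z)\in\cB^*(z)$ which depends only on the atom of $\mathcal Q$ containing $z$. Define a scheme with tiling $S^*$ by
$$\cB'(z)=\begin{cases}\{b(z)\},&z\in U,\\ \cB^*(z),&z\notin U.\end{cases}$$
Then $X(\cB')\subset X(\cB^*)\subset X(\cB)$, and $\ent(\cB')>h$ by the choice of $\varepsilon$. It remains to check (3).

Call the tile $S^*(gz)g$ {\it frozen} if $gz\in U$. For $n\in\cN$, consider the pairs $(z,y)\in\widehat X(\cB')$ with $\Av_{F_n}\chi_E(z)\ge\sigma-\gamma$. Every $u$ with $uz\in E$ lies in a frozen tile. So the unfrozen tiles with $g\in\widetilde F_n$ have total size at most
$$(1+\gamma)|F_n|-(\sigma-\gamma)|F_n|=(1-\sigma+2\gamma)|F_n|.$$
The pattern $y|_{F_n}$ is determined by three successive choices, which we count using \eqref{large}:
\begin{itemize}
\item the atom of $\mathcal Q^{\widetilde F_n}$ containing $z$, in at most $e^{\gamma|F_n|}$ ways;
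\item which of the non-empty tiles with $g\in\widetilde F_n$ are frozen, in at most $2^{\gamma|F_n|}$ ways;
\item the blocks on the unfrozen ones, in at most $e^{t(1-\sigma+2\gamma)|F_n|}$ ways.
\end{itemize}
By \eqref{gamma} with $\theta=1-\sigma$, these points $y$ lie in at most
$$\exp\big(((1-\sigma)h+\eta-\gamma)|F_n|\big)$$
cylinders over $F_n$. By the choice of $E$, these cylinders cover $X(\cB')$ as $n$ runs through $\cN$. The sum in (3) is at most $\sum_{n\in\cN}e^{-\gamma|F_n|}\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-sharp} (1)]
Let $C_1,C_2,\dots$ list every cylinder infinitely often. Start with the scheme $\cB^{(0)}$ which has $S\equiv\{e\}$ and allows all symbols, so that $\ent(\cB^{(0)})=\log\#\Lambda>h$. Obtain $\cB^{(k)}$ from $\cB^{(k-1)}$ by Lemma \ref{lem-step}, with $C=C_k$, $\eta=1/k$ and $N=k$. Let $X_\infty=\bigcap_kX(\cB^{(k)})$.

By Lemma \ref{lem-step} (1), the subshift $X_\infty$ has a unique invariant measure $\mu$. By Lemma \ref{lem-step} (2), \eqref{entlow} and \eqref{usc}, its topological entropy is $h$. Let $X$ be the support of $\mu$. Each non-empty closed invariant subset of $X$ carries an invariant measure, which must be $\mu$. So $X$ is minimal and uniquely ergodic, and $G_\mu=X$. The variational principle gives $h_\mu(X,G)=h_{top}(X,G)=h$.

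Finally, Lemma \ref{lem-step} (3) and Lemma \ref{lem-cyl} give $h^B_{top}(X,\{F_n\})\le(1-\sigma)h$. The reverse inequality is Theorem \ref{th-bounds} (3).
\end{proof}

\section{Proof of Theorem \ref{th-main} and examples}

\begin{proof}[Proof of Theorem \ref{th-main}]
By Corollary \ref{cor-pet}, conditions (5) and (6) are equivalent, and they imply that $\mu(G_\mu)=1$ for ergodic $\mu$. This gives (4), and Theorem \ref{th-bounds} with $\sigma=0$ gives (1), (2) and (3).

If $\sigma>0$, then the subshift of Theorem \ref{th-sharp} (1) violates (1), (2) and (3), and that of Theorem \ref{th-sharp} (2) violates (4).
\end{proof}

\begin{example}\label{ex-rect}
In $\Z^2$, list the rectangles
$$[0,2^i)\times[0,2^{3k-i}),\qquad k\ge1,\quad k\le i\le2k,$$
in any order without repetition. Both side lengths tend to infinity, so this is a F{\o}lner sequence. By the theorem of Dunford \cite{Du} and Zygmund \cite{Zy}, the averages of a bounded function over $[0,a)\times[0,b)$ converge a.e. as $\min\{a,b\}\to\infty$. Hence $\sigma=0$, and all three of Bowen's theorems hold along this sequence.

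No ordering makes the sequence tempered. Indeed, let $F_n$ be the last listed of the $k+1$ rectangles of area $2^{3k}$. Then $\bigcup_{m<n}(F_n-F_m)$ contains the negatives of the other $k$. The right halves of these rectangles are pairwise disjoint, so this union has at least $k|F_n|/2$ elements.
\end{example}

\begin{example}\label{ex-all}
For every $G$ and every $\theta\in[0,1]$ there is a F{\o}lner sequence which satisfies \eqref{growth} and has $\sigma=\theta$.

Start with any F{\o}lner sequence. Taking unions of pairwise disjoint right translates of its members, we obtain F{\o}lner sequences $\{P_k\}$ and $\{Q_k\}$ with $|Q_k|/(|P_k|+|Q_k|)\to\theta$. Every F{\o}lner sequence has a tempered subsequence \cite[Proposition 1.4]{L}. So we may assume that $\{P_k\}$ is tempered and that $|Q_{k+1}|\ge2|Q_k|$. Choose a set $V_k$ of $|Q_k|^3$ elements $v$ with $P_k\cap Q_kv=\emptyset$. Let $\{F_n\}$ list the sets $P_k\cup Q_kv$, $v\in V_k$, in order of increasing $k$. This is a F{\o}lner sequence. It satisfies \eqref{growth} because $n\le2|F_n|^3$.

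The pointwise ergodic theorem along $\{P_k\}$ gives $\limsup_n\Av_{F_n}\chi_E\le\theta+(\chi_E)^*$ a.e., in every action. Integrating, we see that \eqref{sweep} forces $\delta\le\theta+\varepsilon$. Hence $\sigma\le\theta$.

For the converse, let $W_k$ be independent $|Q_k|^{-2}$-random sets, and put $A=\bigcup_{k\ge k_0}Q_kW_k$. Its density is at most $\sum_{k\ge k_0}|Q_k|^{-1}$, which is arbitrarily small for large $k_0$. Since $\Prob(W_k\cap V_k=\emptyset)\le e^{-|Q_k|}$, almost surely $A$ contains some $Q_kv$ with $v\in V_k$ for every large $k$. Hence $\sigma\ge\theta$.
\end{example}

\begin{remark}\label{rem-HZ}
Let $h^*(X,G)$ be the topological conditional entropy, and let $\Gamma_\varepsilon(x)=\{y:d(gx,gy)\le\varepsilon\text{ for all }g\in G\}$. For tempered sequences satisfying \eqref{growth}, He and Zhang \cite[Theorem 1.1]{HZ} proved that
$$h^*(X,G)=\lim_{\varepsilon\to0}\sup_{x\in X}h^B_{top}(\Gamma_\varepsilon(x),\{F_n\}).$$
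They asked whether this holds along arbitrary F{\o}lner sequences. It fails along every sequence with $\sigma>0$.

Take $X$ from Theorem \ref{th-sharp} (1). Let $X'$ be the one-point compactification of $X\times\N$, where $G$ acts on the first coordinate and fixes the added point. Every open cover of $X'$ has a member containing a whole invariant copy of $X$, so $h^*(X',G)\ge h$. On the other hand, $X'$ is the union of one point and countably many copies of $X$. Therefore each of its subsets has Bowen entropy at most $(1-\sigma)h<h$.
\end{remark}

\end{document}
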